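\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\overline{B}}
\newcommand{\conorm}[1]{/\!\!/#1/\!\!/}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\wlim}{w-lim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Inversion without a chain rule]{Inversion of nonsmooth maps between Banach spaces without a chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Jaramillo, Lajara and Madiedo proved local and global inversion theorems for continuous maps between Banach spaces having a regular pseudo-Jacobian which satisfies a chain rule condition. We remove this condition for all continuous maps on superreflexive spaces and, more generally, on reflexive asymptotically uniformly smooth spaces. We also remove it for locally uniformly continuous maps on reflexive spaces, and for pseudo-Jacobians with bounded values on arbitrary Banach spaces. As a by-product, every continuous strongly $\phi$-accretive map between superreflexive spaces is onto.
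\end{abstract}

\maketitle

\section{Introduction}

A $C^1$ map $f:X\to Y$ between Banach spaces whose derivative is everywhere invertible is a local diffeomorphism. By the work of Hadamard \cite{Hadamard}, L\'evy \cite{Levy} and Plastock \cite{Plastock}, it is a global one as soon as
$$
\int_0^{\infty} \inf_{\|x\|\leq t} \|f'(x)^{-1}\|^{-1}\,{\rm d}t=\infty .
$$
John \cite{John} showed that the passage from local to global invertibility needs no differentiability. For nonsmooth maps the difficulty is therefore local.

\medskip

In $\R^n$ the local problem was solved for Lipschitz maps by Clarke \cite{Clarke}, and the corresponding global theorem is due to Pourciau \cite{Pourciau1,Pourciau2}. Maps which are only continuous can be treated by means of the pseudo-Jacobian matrices of Jeyakumar and Luc; see \cite{JL} and \cite{JMS}. In infinite dimensions invariance of domain fails, and the extensions of Clarke's theorem involve additional hypotheses. For instance, P\'ales \cite{Pales} works with a convex strict prederivative whose measure of noncompactness is small (see also \cite{FP}).

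\medskip

Jaramillo, Lajara and Madiedo \cite{JLM} introduced pseudo-Jacobians $Jf$ for maps between Banach spaces, together with a notion of regularity and a regularity index $\alpha_{Jf}$. Their main result \cite[Theorem 3.7]{JLM} states that a continuous map $f:X\to Y$ is a homeomorphism onto $Y$ if $Jf$ is regular everywhere, if
\begin{equation}\label{hadamard}
\int_0^{\infty} \inf_{\|x\|\leq t} \alpha_{Jf}(x)\,{\rm d}t=\infty ,
\end{equation}
and if $Jf$ satisfies a \emph{chain rule condition} for the functions $x\mapsto\|f(x)-y\|$. They verify this last condition for G\^ateaux derivatives, and for certain pseudo-Jacobians with convex values, compact in the weak operator topology, when the norm of $Y$ is suitably smooth. It can fail for a H\"older map of the Euclidean plane (Example \ref{plane}). The theory has been continued by Gut\'u and Jaramillo \cite{GJ}, who use the chain rule condition and a stronger variant of it, and on Finsler manifolds in \cite{GJM}. Ivanov, Jaramillo, Lajara and Zlateva \cite{IJLZ} obtained criteria for continuous selections and for local invertibility in terms of pseudo-Jacobians, and continuously G\^ateaux differentiable maps are studied in \cite{HZ}.

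\medskip

The purpose of this paper is to dispense with the chain rule condition. We prove the local and the global inversion theorem (Theorems \ref{local} and \ref{global}), with the same constants as in \cite{JLM}, in each of the following situations.
\begin{enumerate}
\item[(a)] The space $X$ is reflexive and has an equivalent asymptotically uniformly smooth norm. No assumption beyond continuity is made on $f$.
\item[(b)] The space $X$ is reflexive and $f$ is locally uniformly continuous.
\item[(c)] The spaces are arbitrary and $f$ is \emph{radially Lipschitz}, that is,
$$
\limsup_{t\to0^+}\frac{\|f(x+tv)-f(x)\|}{t}<\infty\quad\text{for all $x$ and $v$}.
$$
\end{enumerate}
Case (a) is the main one. It covers all superreflexive spaces, in particular Hilbert spaces and the spaces $L^p$ and $W^{k,p}$ for $1<p<\infty$. Case (c) covers all locally Lipschitz maps and all pseudo-Jacobians with bounded values, and hence every situation in which the chain rule condition is verified in \cite{JLM}. We have not been able to decide whether continuity of $f$ is enough in every Banach space; see Remark \ref{open}.

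The paper is arranged as follows. In Section 2 we translate regularity into two monotonicity properties of $f$ and collect some facts about expanding maps. Section 3 contains a nonlinear version of \v{S}mulian's theorem on decreasing sequences of convex sets (Theorem \ref{cluster}). It is obtained by a transfinite iteration of a concentration estimate of Kalton and Randrianarivony \cite{KR}. In Section 4 we prove two open mapping theorems and derive the inversion results from them. In the reflexive case (Theorem \ref{open-refl}) we first solve the equation $f(x)=y$ for averages of small translates of $f$, applying Ekeland's principle to random points, and then remove the averaging by means of Theorem \ref{cluster}. In general spaces (Theorem \ref{open-gen}) we combine the classical method of continuity with a Baire category argument. We finish with two applications: an inverse function theorem for noncompact prederivatives, and a surjectivity theorem for the strongly $\phi$-accretive maps of Browder \cite{Browder}.

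\section{Pseudo-Jacobians and expanding maps}

Throughout, $X$ and $Y$ are nonzero real Banach spaces and $U$ is an open subset of $X$. We write $B(x,r)$ and $\cB(x,r)$ for open and closed balls, $\cB_X$ and $S_X$ for the closed unit ball and the unit sphere, and $\mathcal L(X,Y)$ for the space of bounded operators. The co-norm of an operator $T$ is $\conorm{T}=\inf\{\|Tv\|:v\in S_X\}$. The following notions are taken from \cite[Definitions 2.1 and 3.3]{JLM}.

\begin{defn}
A \emph{pseudo-Jacobian mapping} for $f:U\to Y$ assigns to each $x\in U$ a nonempty set $Jf(x)\subset\mathcal L(X,Y)$ such that, for all $v\in X$ and $y^*\in Y^*$,
\begin{equation}\label{pj1}
\limsup_{t\to0^+}\frac{\langle y^*,f(x+tv)-f(x)\rangle}{t}\leq\sup_{T\in Jf(x)}\langle y^*,Tv\rangle .
\end{equation}
For $W\subset U$, let $Jf(W)$ be the union of the sets $Jf(x)$ with $x\in W$. The \emph{regularity index} at $x$ is
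$$
\alpha_{Jf}(x)=\sup_{r>0}\,\inf\{\conorm{T}:T\in\co Jf(B(x,r))\}.
$$
The mapping $Jf$ is \emph{regular} at $x$ if $\alpha_{Jf}(x)>0$ and $\co Jf(B(x,r))$ consists of isomorphisms onto $Y$ for some $r>0$.
\end{defn}

Changing the sign of $y^*$ in \eqref{pj1} gives
\begin{equation}\label{pj2}
\liminf_{t\to0^+}\frac{\langle y^*,f(x+tv)-f(x)\rangle}{t}\geq\inf_{T\in Jf(x)}\langle y^*,Tv\rangle .
\end{equation}

Put $d_y=\|\cdot-y\|$. The chain rule condition of \cite[Definition 2.16]{JLM} requires that, whenever $y\neq f(x)$, the set $\partial d_y(f(x))\circ\overline{\co}\,Jf(x)$ be a $w^*$-closed convex pseudo-Jacobian of $d_y\circ f$ at $x$. It is not a consequence of regularity.

\begin{ex}\label{plane}
On the Euclidean plane let $f(x_1,x_2)=(x_1+\sqrt[3]{x_1},\,x_2)$, and let $Jf(x)=\{{\rm diag}(a,1):a\geq1\}$ for every $x$. Each difference quotient of $f$ in a direction $v$ belongs to $Jf(x)v$. Thus $Jf$ is a pseudo-Jacobian mapping, and it is regular with index $1$. For $x=0$ and $y=e_2$, the set in the chain rule condition is $\{-e_2\}$. But $(\|f(te_1)-e_2\|-1)/t\to+\infty$ as $t\to0^+$, so the condition fails.
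\end{ex}

Pseudo-Jacobians with unbounded values, as in this example, are unavoidable when $f$ is not radially Lipschitz.

\begin{lema}\label{bounded}
If $Jf(x)$ is bounded for every $x\in U$, then $f$ is radially Lipschitz.
\end{lema}

\begin{proof}
Let $t_n\to0^+$. By \eqref{pj1} and \eqref{pj2}, the sequence $(f(x+t_nv)-f(x))/t_n$ is weakly bounded. Hence it is bounded in norm.
\end{proof}

Let $C\subset X$ be convex, $f:C\to Y$ and $\alpha>0$. We say that $(v,y^*)\in\cB_X\times\cB_{Y^*}$ is an \emph{$\alpha$-increasing pair} for $f$ if
$$
\langle y^*,f(x+tv)-f(x)\rangle\geq\alpha t\quad\text{whenever $t\geq0$ and $x,\,x+tv\in C$}.
$$
We shall consider the following two properties.
\begin{enumerate}
\item[(M1)] Every $v\in S_X$ is the first entry of an $\alpha$-increasing pair.
\item[(M2)] Every $y^*\in S_{Y^*}$ is the second entry of an $\alpha$-increasing pair.
\end{enumerate}
Both are preserved, with another constant $\alpha$, under equivalent renormings. Property (M1) implies that $f$ is \emph{$\alpha$-expanding}, that is, $\|f(u)-f(w)\|\geq\alpha\|u-w\|$ for all $u,w\in C$.

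\begin{lema}\label{pairs}
Let $B\subset X$ be an open ball, $f:B\to Y$ a continuous map, and $Jf$ a pseudo-Jacobian mapping for $f$. Suppose that every $T$ in $\mathcal A=\co Jf(B)$ is an isomorphism with $\conorm{T}\geq\alpha>0$. Then:
\begin{enumerate}
\item[(i)] $f+\mu T$ satisfies {\rm (M1)} for every $T\in\mathcal A$ and every $\mu\geq0$.
\item[(ii)] If $X$ is reflexive, then $f$ satisfies {\rm (M2)}.
\end{enumerate}
\end{lema}

\begin{proof}
Suppose that $(v,y^*)\in\cB_X\times\cB_{Y^*}$ satisfies
\begin{equation}\label{sep}
\langle y^*,Tv\rangle\geq\alpha\quad\text{for all }T\in\mathcal A .
\end{equation}
By \eqref{pj2}, the continuous function $t\mapsto\langle y^*,f(x+tv)\rangle-\alpha t$ has a nonnegative lower right Dini derivative at every point, so it is nondecreasing. Hence $(v,y^*)$ is $\alpha$-increasing for $f$, and also for every $f+\mu T$.

Given $v\in S_X$, the convex set $\{Tv:T\in\mathcal A\}$ does not meet the open ball $B(0,\alpha)$ of $Y$. Separating these two sets we obtain $y^*\in S_{Y^*}$ satisfying \eqref{sep}. This proves (i).

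Given $y^*\in S_{Y^*}$, we have $\|T^*y^*\|\geq\|T^{-1}\|^{-1}\geq\alpha$ for all $T\in\mathcal A$. The same separation argument in $X^*$ gives an element $v$ of $S_{X^{**}}=S_X$ satisfying \eqref{sep}. This proves (ii).
\end{proof}

A map $g$ is \emph{open at} $x$ if it sends each neighborhood of $x$ onto a neighborhood of $g(x)$. The next facts are standard; the last one goes back to Graves \cite{Graves}.

\begin{lema}\label{expanding}
Let $g:U\to Y$ be continuous and $\alpha$-expanding.
\begin{enumerate}
\item[(i)] The image of every closed ball contained in $U$ is closed.
\item[(ii)] The set of points at which $g$ is open is an open set.
\item[(iii)] If $g$ is open and $B(x,\rho)\subset U$, then $B(g(x),\alpha\rho)\subset g(B(x,\rho))$.
\item[(iv)] If $g$ is open and $h:U\to Y$ is $\ell$-Lipschitz with $\ell<\alpha$, then $g+h$ is open.
\end{enumerate}
\end{lema}

\begin{proof}
Assertion (i) holds because $(x_n)$ is a Cauchy sequence whenever $(g(x_n))$ is. Since $g$ is a homeomorphism onto its image, it is open at $x$ exactly when $g(x)$ is an interior point of $g(U)$. This gives (ii).

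For (iii), let $0<\rho'<\rho$. The sets $g(B(x,\rho))$ and $g(\cB(x,\rho'))$ have the same trace on the connected set $B(g(x),\alpha\rho')$. This trace is nonempty, open and relatively closed, so it is the whole ball.

For (iv), let $\cB(x,\rho)\subset U$ and $\|y-g(x)-h(x)\|<(\alpha-\ell)\rho$. By (iii), the map $u\mapsto g^{-1}(y-h(u))$ is well defined on $\cB(x,\rho)$ and is a contraction of this ball into itself. Its fixed point solves $g(u)+h(u)=y$.
\end{proof}

\section{Lipschitz maps on the simplex}

For a set $\Gamma$, let $\Delta(\Gamma)$ denote the set of finitely supported probability vectors on $\Gamma$, with the $\ell_1$ distance. Its vertices are written $e_w$, $w\in\Gamma$. We put $\Delta=\Delta(\N)$, and we denote by $\Delta_n$ the set of all $p\in\Delta$ supported in $\{n,n+1,\dots\}$.

Recall that the norm of $X$ is \emph{asymptotically uniformly smooth} if $\overline\rho(t)/t\to0$ as $t\to0^+$, where
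$$
\overline\rho(t)=\sup_{x\in S_X}\ \inf_{E}\ \sup_{u\in\cB_E}\bigl(\|x+tu\|-1\bigr)
$$
and $E$ runs over the closed subspaces of finite codimension. Uniformly smooth norms have this property, so every superreflexive space has an equivalent norm of this kind by \cite{Enflo}. If $(u_i)$ is a weakly null net, then $\dist(u_i,E)\to0$ for each such $E$. Consequently, if $\|u_i\|\leq t$ for all $i$ and $x\neq0$, then
\begin{equation}\label{aus}
\limsup_i\|x+u_i\|\leq\|x\|+\|x\|\,\overline\rho\bigl(t/\|x\|\bigr).
\end{equation}

\begin{thm}\label{cluster}
Let $X$ be a reflexive space with an equivalent asymptotically uniformly smooth norm, and let $\xi:\Delta\to X$ be Lipschitz. Then
$$
\bigcap_{n\in\N}\overline{\xi(\Delta_n)}\neq\emptyset ,
$$
where the closures are taken in the norm topology.
\end{thm}

We may assume that the given norm is asymptotically uniformly smooth. The proof starts from the following lemma. It is a form of the concentration inequality for Hamming graphs of Kalton and Randrianarivony \cite{KR}, and is proved by their argument.

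\begin{lema}\label{concentration}
For every $\eps>0$ there is an ultrafilter $\mathcal V$ on $\Delta$, containing all the sets $\Delta_n$, such that every $L$-Lipschitz map $g:\Delta\to X$ satisfies
$$
\lim_{q\to\mathcal V}\|g(q)-z\|\leq\eps L,\qquad\text{where }z=\wlim_{q\to\mathcal V}g(q).
$$
\end{lema}

\begin{proof}
Put $\eta=\eps/4$. Choose $k\in\N$ so large that $t=2/k$ satisfies $t\leq\eta$ and $\overline\rho(\tau)\leq\eta\tau$ for $0<\tau\leq t/\eta$. Let $N(x)=\max\{\|x\|,2\eta\}$. For every $x\in X$ and every weakly null net with $\|u_i\|\leq t$ we have
\begin{equation}\label{step}
\limsup_i N(x+u_i)\leq N(x)+\eta t .
\end{equation}
Indeed, this follows from \eqref{aus} if $\|x\|\geq\eta$, and otherwise $\|x+u_i\|\leq2\eta$.

Fix a free ultrafilter $\mathcal U$ on $\N$, and let $\mathcal V$ be the ultrafilter on $\Delta$ for which
$$
\lim_{q\to\mathcal V}\psi(q)=\lim_{n_1\to\mathcal U}\cdots\lim_{n_k\to\mathcal U}\psi\Bigl(\frac{e_{n_1}+\dots+e_{n_k}}{k}\Bigr)
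$$
for all bounded functions $\psi:\Delta\to\R$. It contains every $\Delta_n$.

We may suppose that $L=1$. Since $g$ is bounded and $X$ is reflexive, we can define
\begin{align*}
h_k(n_1,\dots,n_k)&=g\Bigl(\frac{e_{n_1}+\dots+e_{n_k}}{k}\Bigr),\\
h_{j-1}(n_1,\dots,n_{j-1})&=\wlim_{n_j\to\mathcal U}h_j(n_1,\dots,n_j)\qquad(j=k,\dots,1).
\end{align*}
Then $h_0=z$. Changing one argument changes $h_k$ by at most $t$. By the weak lower semicontinuity of the norm, the same is true of each $h_j$. So $h_j-h_{j-1}$ has norm at most $t$, and it tends weakly to $0$ as $n_j\to\mathcal U$. Now \eqref{step} gives
$$
\lim_{n_j\to\mathcal U}N(h_j-z)\leq N(h_{j-1}-z)+\eta t .
$$
Using this for $j=k,\dots,1$, we get $\lim_{\mathcal V}N(g-z)\leq N(0)+k\eta t=\eps$.
\end{proof}

The lemma produces, for each $\eps$, a point within about $\eps$ of all the sets $\xi(\Delta_n)$. These points need not converge as $\eps\to0$. To obtain convergent ones we iterate the construction through the countable ordinals.

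\begin{proof}[Proof of Theorem \ref{cluster}]
We may assume that $\xi$ is $1$-Lipschitz. Let $X_0$ be the closed linear span of $\xi(\Delta)$, which is separable. For $j\in\N$, let $\mathcal V_j$ be the ultrafilter given by Lemma \ref{concentration} for $\eps=2^{-j}$.

\smallskip
\emph{Step 1: an extension of $\xi$.}
Give $\Gamma=\omega_1\times\N$ the lexicographic order, which is a well-order. We call $\beta$ the \emph{level} of $(\beta,j)$, and we identify $\Delta$ with $\Delta(\{0\}\times\N)$. For each $0<\beta<\omega_1$ fix a sequence of ordinals $\beta_n<\beta$ such that, for each $\gamma<\beta$, we have $\beta_n\geq\gamma$ for all large $n$. Define an isometry $\iota_\beta:\Delta\to\Delta(\Gamma)$ by
$$
\iota_\beta q=\sum_n q_n\,e_{(\beta_n,n)} .
$$

We extend $\xi$ to a $1$-Lipschitz map $\Xi:\Delta(\Gamma)\to X_0$ by transfinite recursion. Let $w=(\beta,j)$ with $\beta>0$, and suppose that $\Xi$ is defined and $1$-Lipschitz on the vectors supported strictly below $w$. If $p=a+se_w$, where $s\geq0$ and $a$ is supported strictly below $w$, put
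\begin{equation}\label{recursion}
\Xi(p)=\wlim_{q\to\mathcal V_j}\Xi(a+s\,\iota_\beta q).
\end{equation}
For $s=0$ this agrees with the value already defined. If $p'=a'+s'e_w$ is another such vector, then
$$
\|(a+s\,\iota_\beta q)-(a'+s'\iota_\beta q)\|_1\leq\|a-a'\|_1+|s-s'|=\|p-p'\|_1
$$
for all $q$, and therefore $\|\Xi(p)-\Xi(p')\|\leq\|p-p'\|_1$. This completes the recursion.

\smallskip
\emph{Step 2: descent to a prescribed level.}
Fix $\gamma<\omega_1$ and $m\in\N$. Let $D=\{(\gamma,i):i\geq m\}$ and $G=\{(\beta,i):\beta>\gamma,\ i\in\N\}$. For $p\in\Delta(D\cup G)$ put
$$
c(p)=\sum_{(\beta,i)\in G}2^{-i}\,p_{(\beta,i)} .
$$
We claim that there is $p'\in\Delta(D)$ such that
\begin{equation}\label{descent}
\|\Xi(p)-\Xi(p')\|\leq4c(p).
\end{equation}

We use transfinite induction on the largest element $w=(\beta,i)$ of the support of $p$. If $\beta=\gamma$, take $p'=p$. Otherwise write $p=a+se_w$ as in Step 1, with $s>0$. Choose $n_0\geq\max\{m,i+1\}$ such that $\beta_n\geq\gamma$ for $n\geq n_0$. The map $q\mapsto\Xi(a+s\,\iota_\beta q)$ is $s$-Lipschitz. By \eqref{recursion} and Lemma \ref{concentration}, there is $q\in\Delta_{n_0}$ such that $\tilde p=a+s\,\iota_\beta q$ satisfies
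$$
\|\Xi(p)-\Xi(\tilde p)\|\leq2\cdot2^{-i}s .
$$
The vector $\tilde p$ lies in $\Delta(D\cup G)$, it is supported strictly below $w$, and $c(\tilde p)\leq c(p)-2^{-i-1}s$. The inductive hypothesis applied to $\tilde p$ gives $p'\in\Delta(D)$ with
$$
\|\Xi(p)-\Xi(p')\|\leq2\cdot2^{-i}s+4\bigl(c(p)-2^{-i-1}s\bigr)=4c(p).
$$

\smallskip
\emph{Step 3: stabilization.}
Let $A(\gamma,j)$ be the norm closure of the set of all $\Xi(p)$ with $p$ supported in $\{(\beta,i):\beta\geq\gamma,\ i\geq j\}$. These are nonempty closed subsets of $X_0$, and they decrease as $\gamma$ increases. In a separable metric space, a decreasing $\omega_1$-sequence of closed sets is eventually constant. Hence there are $\gamma_0<\omega_1$ and sets $A_j$ such that $A(\gamma,j)=A_j$ for all $\gamma\geq\gamma_0$ and all $j\in\N$.

Let $z\in A_j=A(\gamma_0+1,j)$. We apply \eqref{descent} to vectors $p$ whose images approximate $z$, for which $c(p)\leq2^{-j}$. Taking first $\gamma=\gamma_0$ and $m=j+1$, and then $\gamma=0$ and $m$ arbitrary, we get
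$$
\dist(z,A_{j+1})\leq4\cdot2^{-j}\quad\text{and}\quad\dist(z,\xi(\Delta_m))\leq4\cdot2^{-j}\quad(m\in\N).
$$
By the first inequality we can choose $z_j\in A_j$ with $\|z_{j+1}-z_j\|\leq5\cdot2^{-j}$. By the second one, the limit of $(z_j)$ belongs to $\overline{\xi(\Delta_m)}$ for every $m$.
\end{proof}

\begin{rem}\label{sharp}
Theorem \ref{cluster} fails in every nonreflexive space. Indeed, such a space contains a bounded sequence $(x_n)$ with $\bigcap_n\overline{\co}\{x_k:k\geq n\}=\emptyset$, and one can take $\xi(p)=\sum_np_nx_n$. It also fails for H\"older maps into $\ell_2$, as $\xi(p)=(\sqrt{p_n})_n$ shows.
\end{rem}

\section{Inversion of nonsmooth maps}

We begin with two open mapping theorems, in which pseudo-Jacobians do not appear. The first one concerns reflexive spaces.

\begin{thm}\label{open-refl}
Let $X$ and $Y$ be reflexive, let $B\subset X$ be an open ball, and let $f:B\to Y$ be a continuous map satisfying {\rm (M1)} and {\rm (M2)} for some $\alpha>0$. Suppose that $X$ has an equivalent asymptotically uniformly smooth norm, or that $f$ is uniformly continuous. Then $f$ is open.
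\end{thm}

The next lemma solves a convexified version of the equation $f(x)=y$. Its proof uses needle variations together with Ekeland's principle, a combination which comes from optimal control (see \cite{Ekeland}). We use the principle in the following form. If $I\geq0$ is continuous on a complete metric space, $\zeta_0$ is a point of that space and $\lambda>0$, then there is $\zeta$ such that $I(\zeta)+\lambda d(\zeta,\zeta_0)\leq I(\zeta_0)$ and $I(\zeta')\geq I(\zeta)-\lambda d(\zeta,\zeta')$ for all $\zeta'$.

\begin{lema}\label{relaxed}
Suppose that the norms of $X$ and $Y$ are G\^ateaux smooth. Let $F:\cB(0,3r)\to Y$ be a bounded continuous map satisfying {\rm (M2)}, and let $\|F(0)-y\|<\alpha r/3$. Then for every $0<\eps\leq r$ there is $x\in B(0,r)$ such that
$$
y\in\overline{\co}\,F\bigl(\cB(x,\eps)\bigr).
$$
\end{lema}

\begin{proof}
Put $\lambda=\alpha/3$ and $M=\sup\|F\|$. Choose $K$ with $K\eps^2>2M+6r\lambda$, and let $k(u)=K\|u\|^2$. Let $\mathcal Z$ be the closed subset of the Bochner space $L^1([0,1];X)$ formed by the functions with values in $\cB(0,3r)$. On $\mathcal Z\times\cB(0,3r)$, endowed with the sum of the two distances, consider
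$$
I(Z,x)=\Bigl\|\int F(Z)-y\Bigr\|+\int k(Z-x),
$$
where integrals are taken over $[0,1]$. This function is continuous, by dominated convergence. Ekeland's principle, started at $(0,0)$, gives a pair $(Z,x)$ such that $\lambda\|x\|\leq I(0,0)<\lambda r$ and
\begin{equation}\label{ek}
I(Z',x')\geq I(Z,x)-\lambda\|Z'-Z\|_{L^1}-\lambda\|x'-x\|\quad\text{for all }(Z',x').
\end{equation}

Let $E$ be the set on which $\|Z-x\|>\eps$. Apply \eqref{ek} with $x'=x$, and with $Z'$ equal to $x$ on $E$ and to $Z$ elsewhere. We obtain $(2M-K\eps^2)|E|\geq-6r\lambda|E|$, so $|E|=0$. Thus $\int F(Z)\in\overline{\co}\,F(\cB(x,\eps))$, and it suffices to show that $b=\int F(Z)-y$ is zero.

Suppose that $b\neq0$. Let $y^*\in S_{Y^*}$ be the derivative of the norm at $b$, and use (M2) to find $v\in\cB_X$ such that $(v,y^*)$ is $\alpha$-increasing for $F$. Fix $0<t<r$. Since $\|Z\|\leq2r$ almost everywhere, $Z-tv$ belongs to $\mathcal Z$, and the vector
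$$
w=\int\bigl(F(Z-tv)-F(Z)\bigr)
$$
satisfies $\langle y^*,w\rangle\leq-\alpha t$.

For $0<s<1$ let $E_n=\bigcup_{i=0}^{n-1}[i/n,(i+s)/n]$. Then $\int_{E_n}G\to s\int G$ for every Bochner integrable $G$. This is clear for continuous $G$, and follows by density in general. Apply \eqref{ek} with $x'=x$ and $Z'=Z-t\chi_{E_n}v$, and let $n\to\infty$. This gives
$$
\|b+sw\|-\|b\|+s\int\bigl(k(Z-x-tv)-k(Z-x)\bigr)\geq-\lambda st .
$$
Dividing by $s$ and letting $s\to0^+$, we get
\begin{equation}\label{first}
\int\bigl(k(Z-x-tv)-k(Z-x)\bigr)\geq(\alpha-\lambda)t .
\end{equation}
On the other hand, \eqref{ek} with $Z'=Z$ and $x'=x-tv$ gives
\begin{equation}\label{second}
\int\bigl(k(Z-x+tv)-k(Z-x)\bigr)\geq-\lambda t .
\end{equation}
Adding \eqref{first} and \eqref{second}, we find that
$$
\int\frac{k(Z-x+tv)+k(Z-x-tv)-2k(Z-x)}{t}\geq\frac{\alpha}{3}\qquad(0<t<r).
$$
But $k$ is G\^ateaux differentiable everywhere and Lipschitz on bounded sets. So the left-hand side tends to $0$ with $t$, by dominated convergence. This contradiction shows that $b=0$.
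\end{proof}

\begin{proof}[Proof of Theorem \ref{open-refl}]
Reflexive spaces have equivalent G\^ateaux smooth norms \cite{Troyanski}. After changing $\alpha$, we may thus assume that both norms are G\^ateaux smooth. Fix a point of $B$. By translation we may assume that this point is $0$ and that $f(0)=0$. Let $r>0$ be any number so small that $\cB(0,4r)\subset B$ and $f$ is bounded on $\cB(0,4r)$, say by $M$. It is enough to show that every $y$ with $\|y\|<\alpha r/6$ belongs to $f(\cB(0,r))$.

If $f$ is uniformly continuous, Lemma \ref{relaxed} with $\eps\to0$ shows that $y$ lies in the closure of $f(\cB(0,r))$. This set is closed by Lemma \ref{expanding}(i), and we are done. From now on we assume that $X$ has an equivalent asymptotically uniformly smooth norm.

Choose $0<\delta\leq r$ such that $\|f\|\leq\alpha r/6$ on $\cB(0,\delta)$. If $\sigma$ is a probability measure with compact support contained in $\cB(0,\delta)$, put
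$$
f_\sigma(x)=\int f(x+u)\,{\rm d}\sigma(u),\qquad x\in\cB(0,3r).
$$
The map $f_\sigma$ is continuous and bounded by $M$, and $\|f_\sigma(0)-y\|<\alpha r/3$. Every $\alpha$-increasing pair for $f$ is $\alpha$-increasing for $f_\sigma$. Hence $f_\sigma$ is $\alpha$-expanding, and Lemma \ref{relaxed} applies to it.

\smallskip
\emph{Step 1: a simplex of averages for which the equation is solvable.}
Let $(p^j)_{j\in\N}$ be a list of the vectors of $\Delta$ with rational coordinates, in which each one appears infinitely often and $p^j$ is supported in $\{1,\dots,j\}$. Starting with $\eps_1=\delta/2$, we choose inductively points $x_j\in B(0,r)$, finitely supported probability measures $\nu_j$ on $\cB(0,\eps_j)$, and numbers $0<\eps_{j+1}\leq\eps_j/2$.

At stage $j$, put
$$
\sigma_j=\sum_{n=1}^jp^j_n\;\nu_n*\nu_{n+1}*\dots*\nu_{j-1},
$$
where the empty convolution is the Dirac mass at $0$. Lemma \ref{relaxed}, applied to $f_{\sigma_j}$ with $\eps=\eps_j$, provides $x_j$ and $\nu_j$ such that $\|f_{\sigma_j*\nu_j}(x_j)-y\|<1/j$. By continuity we can then choose $\eps_{j+1}$ so that
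\begin{equation}\label{stable}
\|f_{\sigma_j*\nu_j}(x_j+u)-y\|<1/j\quad\text{whenever }\|u\|\leq2\eps_{j+1}.
\end{equation}

Let $W_1,W_2,\dots$ be independent random vectors with laws $\nu_1,\nu_2,\dots$, and let $\mu_n$ be the law of $\sum_{i\geq n}W_i$. Its support is a compact subset of $\cB(0,2\eps_n)$. For $p\in\Delta$ put $F_p=\sum_np_nf_{\mu_n}$. Each $F_p$ is continuous and $\alpha$-expanding, and
\begin{equation}\label{tv}
\|F_p(x)-F_q(x)\|\leq M\|p-q\|_1\qquad(p,q\in\Delta,\ \|x\|\leq3r).
\end{equation}
Since $\sum_np^j_n\mu_n=\sigma_j*\nu_j*\mu_{j+1}$, integrating \eqref{stable} with respect to $\mu_{j+1}$ gives $\|F_{p^j}(x_j)-y\|\leq1/j$.

Every $p\in\Delta$ is the limit of a subsequence of $(p^j)$. By \eqref{tv}, the point $y$ therefore lies in the closure of $F_p(\cB(0,r))$, and this set is closed by Lemma \ref{expanding}(i). So there is a unique $\xi(p)\in\cB(0,r)$ such that
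$$
F_p(\xi(p))=y .
$$

\smallskip
\emph{Step 2: removing the average.}
The map $\xi:\Delta\to X$ is Lipschitz, because by \eqref{tv}
\begin{align*}
\alpha\|\xi(p)-\xi(q)\|&\leq\|F_p(\xi(p))-F_p(\xi(q))\|\\
&=\|F_q(\xi(q))-F_p(\xi(q))\|\leq M\|p-q\|_1 .
\end{align*}
By Theorem \ref{cluster}, there are $q^n\in\Delta_n$ such that $\xi(q^n)$ converges in norm to some $x\in\cB(0,r)$. Now $y=F_{q^n}(\xi(q^n))$ is an average of values of $f$ on $\cB(\xi(q^n),2\eps_n)$, and these balls shrink to $x$. Since $f$ is continuous at $x$, we conclude that $y=f(x)$.
\end{proof}

Our second open mapping theorem holds in all Banach spaces. For locally Lipschitz maps it is an instance of the classical method of continuity; the category argument is what allows the weaker hypothesis.

\begin{thm}\label{open-gen}
Let $B\subset X$ be an open ball, and let $f:B\to Y$ be continuous and radially Lipschitz. Suppose that there are an isomorphism $T:X\to Y$ and $\alpha>0$ such that $f+\mu T$ is $\alpha$-expanding for every $\mu\geq0$. Then $f$ is open.
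\end{thm}

\begin{proof}
Composing with $T^{-1}$ and changing $\alpha$, we may assume that $Y=X$ and $T={\rm Id}$. Let $O_\mu$ be the set of points at which $f+\mu\,{\rm Id}$ is open. By Lemma \ref{expanding}(ii) and (iv), $O_\mu$ is open, and $O_\mu\subset O_{\mu'}$ whenever $\mu,\mu'\geq0$ and $|\mu-\mu'|<\alpha$. Hence $\Sigma=B\setminus O_\mu$ is relatively closed in $B$ and does not depend on $\mu$. Suppose that $\Sigma\neq\emptyset$.

Let $E_n$ be the set of all $(x,v)\in\Sigma\times X$ such that $\dist(x,X\setminus B)\geq(1+\|v\|)/n$ and
\begin{equation}\label{radial}
\|f(x+tv)-f(x)\|\leq n|t|\quad\text{for }|t|\leq1/n .
\end{equation}
These sets are closed in $\Sigma\times X$, and they cover it because $f$ is radially Lipschitz. By Baire's theorem there are $n\in\N$, $\bar x\in\Sigma$, $v_0\in X$ and $\rho,\eta>0$ such that $\cB(\bar x,\rho)\subset B$ and \eqref{radial} holds for all $x\in\Sigma\cap\cB(\bar x,\rho)$ and all $v$ in the set
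$$
V=\cB(v_0,\eta)\cup\cB(-v_0,\eta).
$$

Put $s=\eta/(4n)$ and $g={\rm Id}+sf$. Then $g$ is $s\alpha$-expanding, $\Sigma$ is the set of points at which $g$ is not open, and $S=g(\cB(\bar x,\rho))$ is closed. Let $R=\|v_0\|+\eta$, and choose $0<\theta\leq1/n$ with $\theta R\leq\rho/2$ and $\theta(1+R)\leq s\alpha\rho/2$.

We claim that if $z\in S\cap\cB(g(\bar x),\theta)$, $v\in V$ and $0<t\leq\theta$, then there is $z'\in S$ such that
\begin{equation}\label{move}
\|z'-(z+tv)\|\leq snt .
\end{equation}
Let $\tau$ be the largest number in $[0,t]$ for which $z+\tau v\in S$. If $\tau=t$, take $z'=z+tv$. Otherwise write $z+\tau v=g(x)$. By the choice of $\theta$ we have $\|x-\bar x\|\leq\rho/2$. By the maximality of $\tau$, the point $g(x)$ is not interior to $S$, so $x\in\Sigma$. Then $z'=g(x+(t-\tau)v)$ belongs to $S$, and \eqref{radial} gives
$$
\|z'-(z+tv)\|=s\,\|f(x+(t-\tau)v)-f(x)\|\leq snt .
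$$
This proves the claim.

Now let $y$ be close to $g(\bar x)$, and suppose that $d=\dist(y,S)>0$. Pick $z\in S$ with $\|y-z\|<2d$, and put
$$
t=\|y-z\|/\eta,\qquad v_1=v_0+(y-z)/t,\qquad v_2=-v_0 .
$$
Then $v_1,v_2\in V$ and $y=z+tv_1+tv_2$. Apply \eqref{move} to $z$ and $v_1$, obtaining $z_1\in S$, and then to $z_1$ and $v_2$, obtaining $z_2\in S$. Both applications are legitimate once $y$ is close enough to $g(\bar x)$, since $t$, $\|z-g(\bar x)\|$ and $\|z_1-g(\bar x)\|$ are bounded by a fixed multiple of $\|y-g(\bar x)\|$. We get
$$
d\leq\|z_2-y\|\leq2snt=\|y-z\|/2<d,
$$
which is absurd. Hence $S$ is a neighborhood of $g(\bar x)$. As $g$ is expanding, it is then open at $\bar x$, contrary to $\bar x\in\Sigma$. Thus $\Sigma=\emptyset$.
\end{proof}

We can now prove the local inversion theorem. It should be compared with \cite[Theorem 3.5]{JLM}.

\begin{thm}\label{local}
Let $f:U\subset X\to Y$ be continuous, and let $Jf$ be a pseudo-Jacobian mapping for $f$ which is regular at $x_0\in U$. Assume one of the following conditions.
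\begin{enumerate}
\item[(a)] $X$ is reflexive and has an equivalent asymptotically uniformly smooth norm. This holds if $X$ is superreflexive.
\item[(b)] $X$ is reflexive and $f$ is locally uniformly continuous.
\item[(c)] $f$ is radially Lipschitz. This holds if $f$ is locally Lipschitz, and also if each set $Jf(x)$ is bounded.
\end{enumerate}
Then for every $0<\alpha<\alpha_{Jf}(x_0)$ there is a ball $B(x_0,r)\subset U$ which $f$ maps homeomorphically onto an open set containing $B(f(x_0),\alpha r)$, with an $\alpha^{-1}$-Lipschitz inverse.
\end{thm}

\begin{proof}
Choose $B=B(x_0,r)\subset U$ such that every $T\in\co Jf(B)$ is an isomorphism with $\conorm{T}\geq\alpha$. In case (b), take $r$ so small that $f$ is also uniformly continuous on $B$. By Lemma \ref{pairs}(i), $f$ satisfies (M1) on $B$, so it is $\alpha$-expanding there.

In cases (a) and (b), the space $Y$ is reflexive, being isomorphic to $X$. Moreover, $f$ satisfies (M2) on $B$ by Lemma \ref{pairs}(ii). So $f$ is open on $B$ by Theorem \ref{open-refl}. In case (c), $f$ is open on $B$ by Lemma \ref{pairs}(i) and Theorem \ref{open-gen}. The inclusion of balls follows from Lemma \ref{expanding}(iii), and the last assertion in (c) is Lemma \ref{bounded}.
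\end{proof}

For the global theorem we follow \cite{JLM} and use a result of John \cite[Theorem IIA and the Corollary on p.~91]{John}. Let $f:X\to Y$ be a local homeomorphism, and write $D_x^-f=\liminf_{z\to x}\|f(z)-f(x)\|/\|z-x\|$. John's result says that if $\int_0^\infty\inf_{\|x\|\leq t}D_x^-f\,{\rm d}t=\infty$, then $f$ is a homeomorphism onto $Y$, and each set $f(B(x_0,\delta))$ contains the open ball with center $f(x_0)$ and radius $\int_0^\delta\inf_{\|x-x_0\|\leq t}D_x^-f\,{\rm d}t$.

\begin{thm}\label{global}
Let $f:X\to Y$ be continuous, and let $Jf$ be a pseudo-Jacobian mapping for $f$ which is regular at every point and satisfies the Hadamard integral condition \eqref{hadamard}. Assume one of the conditions {\rm (a)}, {\rm (b)}, {\rm (c)} of Theorem \ref{local}. Then $f$ is a homeomorphism of $X$ onto $Y$, and $f^{-1}$ is Lipschitz on bounded sets. Moreover, for all $x_0\in X$ and $\delta>0$,
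\begin{equation}\label{balls}
B(f(x_0),\varrho)\subset f(B(x_0,\delta)),\quad\text{where}\quad\varrho=\int_0^\delta\inf_{\|x-x_0\|\leq t}\alpha_{Jf}(x)\,{\rm d}t .
\end{equation}
\end{thm}

\begin{proof}
By Theorem \ref{local}, $f$ is a local homeomorphism and $D_x^-f\geq\alpha_{Jf}(x)$ for every $x$. John's result shows that $f$ is a homeomorphism onto $Y$, and it gives \eqref{balls}.

Let $R>0$. By \eqref{hadamard} and \eqref{balls}, there is $\delta>0$ such that $B(f(0),R)\subset f(B(0,\delta))$. The integrand in \eqref{hadamard} is finite and nonincreasing, so it never vanishes. Fix $0<\alpha<\inf_{\|x\|\leq\delta}\alpha_{Jf}(x)$. By Theorem \ref{local}, $f^{-1}$ is locally $\alpha^{-1}$-Lipschitz on $B(f(0),R)$. Since this set is convex, $f^{-1}$ is $\alpha^{-1}$-Lipschitz on it.
\end{proof}

Corollary 3.8 and Theorem 3.14 of \cite{JLM} depend on the chain rule condition only through the local and global inversion theorems. They are therefore also valid under any of the conditions (a), (b), (c).

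Our first application is a version of Clarke's theorem for strict prederivatives in which, in contrast with \cite{Pales}, no compactness is required.

\begin{cor}\label{prederivative}
Let $\mathcal A\subset\mathcal L(X,Y)$ be a nonempty convex set of isomorphisms, and let $0\leq\eps<\beta=\inf_{T\in\mathcal A}\conorm{T}$. Let $f:U\to Y$ be a continuous map such that
$$
f(u)-f(w)\in\mathcal A(u-w)+\eps\|u-w\|\,\cB_Y\qquad(u,w\in U).
$$
If $\mathcal A$ is bounded, or if $X$ is superreflexive, then $f$ is a homeomorphism onto an open set, and its inverse is $(\beta-\eps)^{-1}$-Lipschitz.
\end{cor}

\begin{proof}
The map $f$ is clearly $(\beta-\eps)$-expanding. Put $Jf(x)=\mathcal A+\eps\cB_{\mathcal L(X,Y)}$ for all $x\in U$. This is a convex set of isomorphisms with co-norm at least $\beta-\eps$. Using rank one operators, we see that each difference quotient of $f$ in a direction $v$ lies in $Jf(x)v$. So $Jf$ is a regular pseudo-Jacobian mapping, and $f$ is open by Theorem \ref{local}.
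\end{proof}

\begin{ex}
Let $H$ be a Hilbert space, and let $f:H\to H$ be a continuous map with $\langle f(u)-f(w),u-w\rangle\geq\alpha\|u-w\|^2$ for some $\alpha>0$. Let $\mathcal A$ be the convex set of all bounded operators which satisfy the same inequality. By the Lax--Milgram lemma, these are isomorphisms with co-norm at least $\alpha$. If $\|v\|=1$, $a\geq\alpha$ and $z\perp v$, then
$$
T=a\,{\rm Id}+\langle\cdot,v\rangle z-\langle\cdot,z\rangle v
$$
belongs to $\mathcal A$ and sends $v$ to $av+z$. Hence $Jf\equiv\mathcal A$ is a regular pseudo-Jacobian mapping for $f$, and Theorem \ref{global} shows that $f$ is onto. Thus case (a) contains the Minty--Browder theorem for continuous strongly monotone operators on Hilbert space.
\end{ex}

Browder \cite{Browder} proposed a common generalization of monotone and accretive operators. Let $\phi:X\to Y^*$ be a map with dense range such that $\|\phi(h)\|\leq\|h\|$ and $\phi(th)=t\phi(h)$ for all $h\in X$ and $t\geq0$. A map $f:X\to Y$ is \emph{strongly $\phi$-accretive} if, for some $c>0$,
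$$
\langle\phi(u-w),f(u)-f(w)\rangle\geq c\|u-w\|^2\qquad(u,w\in X).
$$
The surjectivity theorems for such maps that we know of (see \cite{Browder}, \cite{DR} and \cite{PP}) need further assumptions, typically a Lipschitz or H\"older condition on $f$. Theorem \ref{open-refl} shows that in superreflexive spaces continuity is enough.

\begin{cor}\label{browder}
Let $X$ and $Y$ be reflexive, and let $f:X\to Y$ be continuous and strongly $\phi$-accretive. Suppose that $X$ has an equivalent asymptotically uniformly smooth norm, or that $f$ is locally uniformly continuous. Then $f$ is a homeomorphism of $X$ onto $Y$.
\end{cor}

\begin{proof}
For $v\in S_X$ the pair $(v,\phi(v))$ is $c$-increasing. So (M1) holds with $\alpha=c$, the map $f$ is $c$-expanding, and its range is closed. It suffices to show that $f$ is open. By Theorem \ref{open-refl}, we only need to check (M2) on each open ball $B$ on which $f$ is bounded, say by $M$.

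Let $y^*\in S_{Y^*}$. For $n\in\N$ choose $h_n$ with $\|\phi(h_n)-y^*\|\leq2^{-n}$. Then $\|h_n\|\geq1-2^{-n}$, and the unit vector $v_n=h_n/\|h_n\|$ satisfies
\begin{equation}\label{approx}
\langle y^*,f(x+tv_n)-f(x)\rangle\geq c(1-2^{-n})t-2^{1-n}M
\end{equation}
whenever $t\geq0$ and $x,\,x+tv_n\in B$. By reflexivity and Mazur's theorem, there are finite convex combinations $w_N=\sum_{n\geq N}\lambda_{N,n}v_n$ which converge in norm to some $v\in\cB_X$.

Suppose that $\cB(x,t)\subset B$. Go from $x$ to $x+tw_N$ by the successive steps $t\lambda_{N,n}v_n$, all of which stay in $\cB(x,t)$, and add the inequalities \eqref{approx}. This gives
$$
\langle y^*,f(x+tw_N)-f(x)\rangle\geq c(1-2^{-N})t-2^{2-N}M .
$$
Letting $N\to\infty$, we get $\langle y^*,f(x+tv)-f(x)\rangle\geq ct$. Any segment in $B$ parallel to $v$ can be divided into finitely many segments of this kind. Hence $(v,y^*)$ is $c$-increasing on $B$.
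\end{proof}

\begin{rem}\label{open}
We do not know whether Theorems \ref{local} and \ref{global} hold for every continuous map between arbitrary Banach spaces. Outside the cases (a), (b) and (c), the results of \cite{JLM} remain available under the chain rule condition. Asymptotic uniform smoothness enters our proofs only through Lemma \ref{concentration}. A proof of Theorem \ref{cluster} for all reflexive spaces would therefore settle the reflexive case. For nonreflexive spaces a different method would be needed: Theorem \ref{cluster} is false there (Remark \ref{sharp}), and the separation argument for (M2) yields only a direction in $X^{**}$.
\end{rem}

\end{document}
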